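# Laws of the iterated logarithm for the heat kernel on the incipient infinite cluster on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G$ be a critical Galton–Watson tree with offspring variance $\sigma^2\in(0,\infty)$, conditioned to survive. An example is the incipient infinite cluster on a regular tree. We prove that the heat kernel of the simple random walk on $\mathcal G$ almost surely satisfies
$$\limsup_{t\to\infty}\frac{(\sigma t)^{2/3}q_t(x,y)}{(\log\log t)^{1/3}}=\kappa_+,\qquad \liminf_{t\to\infty}\,(\sigma t)^{2/3}(\log\log t)\,q_t(x,y)=\kappa_- .$$
The constants $\kappa_\pm\in(0,\infty)$ are the same for all offspring laws. The hypothesis of finite variance cannot be removed.

**MSC.** Primary 60K37; Secondary 60J80, 60J35, 60F15.

**Keywords.** Incipient infinite cluster, branching process, heat kernel, law of the iterated logarithm.

## 1. Introduction

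Consider bond percolation on the rooted tree in which every vertex has $n_0\ge2$ children. At the critical probability $1/n_0$, the cluster of the root is a Galton–Watson tree with offspring law $\mathrm{Bin}(n_0,1/n_0)$, and it is finite. Conditioning it to survive gives the incipient infinite cluster (IIC).

Kesten [Ke] carried out this conditioning for a general offspring variable $\xi$ with $\mathbb E\xi=1$ and variance $\sigma^2>0$. Let $\mathsf T$ be the unconditioned tree, and let $\mathbb P(\hat\xi=k)=k\,\mathbb P(\xi=k)$. The conditioned tree $\mathcal G$ has an infinite *backbone* $0=v_0,v_1,\dots$. The numbers of children of the $v_i$ are independent copies of $\hat\xi$. A uniformly chosen child of $v_i$ is $v_{i+1}$. The other children are the roots of independent copies of $\mathsf T$, which we call *bushes*.

Let $Y$ be the simple random walk on $\mathcal G$ with mean one exponential holding times, and let $\mu_x$ be the degree of $x$. The heat kernel is $q_t(x,y)=P^x(Y_t=y)/\mu_y$, and we abbreviate $q_t=q_t(0,0)$. The Alexander–Orbach conjecture [AO] predicts decay like $t^{-2/3}$. Barlow and Kumagai proved this in the following form.

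**Theorem 1.1** ([BK, Theorem 1.2 and Lemma 5.1]). *For the IIC, almost surely, for each $x\in\mathcal G$ and all large $t$,*
$$c_1t^{-2/3}(\log\log t)^{-17}\le q_t(x,x)\le c_2t^{-2/3}(\log\log t)^{3}.$$
*Also, $\liminf_{t\to\infty}(\log\log t)^{1/6}t^{2/3}q_{2t}\le2$ almost surely.*

Many estimates of [BK] were extended to finite variance in [FK], and laws in a stable domain of attraction are treated in [CK]. For the continuum random tree, Croydon [C] proved the short time analogue of Theorem 1.1 at typical points, with exponents $-14$, $1/3$ and $1/3$ in place of $-17$, $3$ and $1/6$. Log-logarithmic fluctuations on other random graphs are studied in [BCK] and surveyed in [ACK], and general criteria for them are given in [FHK]. For $\mathcal G$, these works do not give matching exponents in either direction.

We find both exponents, and show that the corresponding limits are universal.

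**Theorem 1.2.** *(a) There are constants $\kappa_\pm\in(0,\infty)$ such that, for every critical offspring law with $0<\sigma^2<\infty$, almost surely, for all $x,y\in\mathcal G$,*
$$\limsup_{t\to\infty}\frac{(\sigma t)^{2/3}q_t(x,y)}{(\log\log t)^{1/3}}=\kappa_+,\qquad \liminf_{t\to\infty}\,(\sigma t)^{2/3}(\log\log t)\,q_t(x,y)=\kappa_-. \tag{1.1}$$
*(b) If $\sigma^2=\infty$, then $t^{2/3}(\log\log t)^{-1/3}q_t\to0$ almost surely.*

For the IIC, $\sigma^2=1-1/n_0$. The constants are identified by the next result.

**Theorem 1.3.** *If $0<\sigma^2<\infty$, then $(\sigma t)^{2/3}q_t$ converges in law as $t\to\infty$. The law of the limit $W$ does not depend on the offspring law, and for $\lambda\ge1$,*
$$e^{-C\lambda^3}\le\mathbb P(W>\lambda)\le Ce^{-c\lambda^3},\qquad e^{-C\lambda}\le\mathbb P(W<1/\lambda)\le Ce^{-c\lambda}. \tag{1.2}$$
*The constants in (1.1) are*
$$\kappa_+=\inf\{\kappa>0:\mathbb Ee^{(W/\kappa)^3}<\infty\},\qquad \kappa_-=\sup\{\kappa>0:\mathbb Ee^{\kappa/W}<\infty\}. \tag{1.3}$$

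One should think of $W$ as the heat kernel at the root of the infinite continuum random tree at time 1, but we neither prove nor use this. We do not evaluate $\kappa_\pm$ in closed form. Nor do we estimate the random time after which the bounds hold, as [BK] does.

The two sides of (1.1) are not symmetric. A ball of radius $r$ has volume $\lambda r^2$ at a cost $e^{-C\lambda}$, and this alone suggests that $t^{2/3}q_t$ drops to $\lambda^{-1/3}$. However, at the same cost the tree can branch so that the walk spreads evenly over $\lambda$ subtrees in time $r^3$. Then $t^{2/3}q_t$ drops to $\lambda^{-1}$.

For universality we mark vertices at random, and compare the subtree spanned by the marks with one fixed binary tree. With only a second moment, vertices of large degree can spoil this comparison at infinitely many scales. We show that such vertices eventually do not occur at the scales where the heat kernel is extreme.

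The use of volume and of the number of crossings of an annulus follows [BK]. Sampling a tree at random points goes back to Aldous [Al]. The binary trees with exponential edge lengths that arise in this way are studied in [PW]. A hierarchical construction of exponential cost, for a different model, appears in [FHK]. For other quantitative stability results for heat kernels, see [O].

Section 2 contains the geometric estimates on $\mathcal G$, and Section 3 treats resolvents on weighted trees. Section 4 gives bounds on deterministic trees with suitable geometry. These are combined in Section 5.

Throughout, $c$ and $C$ are positive constants which may depend on the offspring law and may change from line to line. We assume $\sigma<\infty$ except in Lemma 2.1 and Theorem 1.2(b). The *binary law* is $\mathbb P(\xi=0)=\mathbb P(\xi=2)=1/2$.

## 2. The incipient infinite cluster

In a rooted tree $\Gamma$, write $|x|$ for the level of $x$, $\bar x$ for its parent, and $x\wedge y$ for the last common ancestor of $x$ and $y$. Let $\Gamma_x$ be the tree of descendants of $x$, including $x$. We also use:

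- $B_n(\Gamma)$, the subtree formed by levels $0,\dots,n$;
- $Z_n(\Gamma)$, the size of level $n$;
- $M_n(\Gamma)$, the number of vertices at level $\lceil n/2\rceil$ with a descendant at level $n$.

We omit $\Gamma$ when it is $\mathcal G$. Let $g(z)=\mathbb Ez^\xi$ and $\psi(z)=g(1-z)-1+z$.

We have $\mathbb E|B_n|\le Cn^2$. We use Kolmogorov's estimate [KNS] and the size-biasing identity [LPP]: for $n\ge1$ and $F\ge0$,
$$\mathbb P(Z_n(\mathsf T)>0)\le C/n,\qquad \mathbb E\sum_{x\in\mathsf T,\,|x|=n}F(B_n(\mathsf T),x)=\mathbb EF(B_n,v_n). \tag{2.1}$$

Large degrees will be measured by $\varrho(b)=\mathbb E\min(\xi^3/b,\,b\xi)$. For $1\le b\le b'$,
$$b^2\mathbb P(\xi>b)\le b\,\mathbb P(\hat\xi>b)\le\varrho(b),\quad \mathbb E[\xi^3;\xi\le b]\le b\varrho(b),\quad \varrho(b)\ge \frac cb,\quad \varrho(b')\le \frac{b'}b\varrho(b). \tag{2.2}$$
Since $\mathbb E\xi^2<\infty$, we have $\varrho(b)\to0$ as $b\to\infty$. Summing geometric series gives
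$$\sum_k\varrho(b_k)<\infty\quad\text{whenever }\liminf_k b_{k+1}/b_k>1. \tag{2.3}$$

Let $\Delta(n,b)$ be the event that some vertex of $B_n$ has more than $b$ children, and let $D_n=\Delta(n,n)^c$. By (2.2),
$$\mathbb P(\Delta(n,b))\le C(n/b)^2\varrho(b),\qquad1\le b\le n. \tag{2.4}$$
Borel–Cantelli applied to $\Delta(2^{k+1},2^k)$ shows that almost surely $D_n$ holds for all large $n$.

**Lemma 2.1.** *(a) For $n\ge1$ and $\lambda>0$, $\ \mathbb P(|B_n|\le n^2/\lambda)\le Ce^{-c\lambda}$.*

*(b) If $\sigma=\infty$ and $A<\infty$, this probability is at most $e^{-A\lambda}$ once $\lambda$ and $n/\lambda$ are large enough.*

*Proof.* For small $s>0$ put $z_{-1}=0$ and $z_j=1-\mathbb Ee^{-s|B_j(\mathsf T)|}$. This sequence increases, and
$$z_j-z_{j-1}=(1-e^{-s})(1-z_{j-1})-e^{-s}\psi(z_{j-1}).$$
Define $y\le1/2$ by $\psi(y)=s/8$. The increment is at least $s/8$ while $z_{j-1}\le y$. Hence $z_m\ge\min(y,\sqrt s/8)$ for $m\ge s^{-1/2}$.

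Now $\psi'(z)/z\to\sigma^2$ as $z\to0$, and convexity gives $\psi'(y)^2\ge(s/8)\psi'(y)/y$. So there are $\beta,s_0>0$ such that
$$\psi'(z_m)\ge\beta\sqrt s\qquad\text{for }m^{-2}\le s\le s_0.$$
If $\sigma=\infty$, then $\beta$ can be taken arbitrarily large.

The bushes at $v_0,\dots,v_{m-1}$ give $\mathbb Ee^{-s|B_{2m}|}\le g'(1-z_m)^m\le e^{-\beta m\sqrt s}$. Taking $\sqrt s=\beta\lambda/(2m)$, we obtain
$$\mathbb P(|B_{2m}|\le m^2/\lambda)\le e^{-\beta^2\lambda/4},\qquad 2/\beta\le\lambda\le2m\sqrt{s_0}/\beta.$$
This proves (b). For (a), decrease $\beta$ so that $\beta^2\le s_0$, and note that the event is empty if $\lambda>2m$. ∎

List the vertices off the backbone as $w_1,w_2,\dots$ in breadth-first order. The number of children of each $w_j$ has the law of $\xi$. We write $\mathbb P'$ for either $\mathbb P$, or $\mathbb P$ conditioned on the number of children of one given $v_i$ or $w_j$. Put $U_n(\Gamma)=|B_n(\Gamma)|/n^2+Z_n(\Gamma)/n$.

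**Lemma 2.2.** *Uniformly in $\mathbb P'$, $n\ge1$ and $\lambda>0$,*
$$\mathbb P'(|B_n|\le n^2/\lambda)\le Ce^{-c\lambda},\qquad \mathbb P'\big(D_n\cap\{U_n+M_n\ge\lambda\}\big)\le Ce^{-c\lambda}.$$
*For the binary law there is $s_0>0$ such that*
$$\mathbb Ee^{sU_n(\mathsf T)}\le1+Cs/n,\qquad 0\le s\le s_0,\ n\ge2. \tag{2.5}$$

*Proof.* Let $w$ be the vertex in the conditioning. To obtain a tree with law $\mathbb P'$, start from $\mathcal G$ and replace the off-backbone children of $w$, with their descendants, by the prescribed number of independent copies of $\mathsf T$. With $m=\lfloor n/2\rfloor$, this leaves at least one of $B_m$ and $\mathcal G_{v_m}$ unchanged. So Lemma 2.1 gives the first bound.

Next, *prune* a tree by deleting all off-backbone children, with their descendants, of every vertex that has more than $n$ children. For the pruned $\mathsf T$, put $x_j=\log\mathbb Ee^{sZ_j(\mathsf T)/n}$. Then $x_{j+1}\le x_j+x_j^2\,\mathbb E\xi^2$ whenever $x_j\le1/n$. If $s\le1/(4\mathbb E\xi^2)$, induction gives $x_j\le2s/n$ for $j\le n$. The variable $U_n$ is a positive combination of the $Z_j/n$ with total weight at most 3, so Jensen's inequality gives (2.5).

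For the pruned $\mathcal G$ and $j\le n$, it follows that
$$\mathbb Ee^{sZ_j/n}\le e^s\Big(\mathbb E\exp\big(2s(\hat\xi-1)1_{\{\hat\xi\le n\}}/n\big)\Big)^n\le e^s(1+4s\sigma^2/n)^n\le C.$$
On $D_n$, the first $n$ levels of the modified tree lie in the union of the pruned $\mathcal G$ and at most $n$ independent pruned copies of $\mathsf T$. Hence $\mathbb E'[e^{sZ_j/n};D_n]\le C$ for $j\le n$. Jensen's inequality now gives the tail bound for $U_n$.

Finally, if $|w|\ge\lceil n/2\rceil$, the replacement changes $M_n$ by at most one. Otherwise it does not affect the conditional law of the tree above level $\lceil n/2\rceil$. So, given the levels up to $\lceil n/2\rceil$, the variable $M_n$ is dominated by $2+\mathrm{Bin}(Z_{\lceil n/2\rceil},1\wedge C/n)$. Its tail bound follows. ∎

**Definition 2.3.** Fix $c_0>0$ such that $\mathbb P(|B_r|\ge c_0r^2)\ge1/2$ for all $r\ge1$. A vertex $y\in\Gamma$ is *$r$-fat* if $|B_r(\Gamma_y)|\ge c_0r^2$. Let $J_r(x)$ be the largest number of $r$-fat ancestors of $x$ whose levels lie in $[r,|x|-r]$ and differ pairwise by at least $r$.

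Note that $J_r(x)$ is determined by $x$ and $B_{|x|}(\Gamma)$, and is nondecreasing along lines of descent.

**Lemma 2.4.** *For each $\gamma>0$ there are $c,C$ such that, for $n,r\ge1$,*
$$\mathbb E\sum_{x\in\mathsf T,\,|x|=n}e^{-\gamma J_r(x)}\le Ce^{-cn/r},\qquad \mathbb E\max_{x\in\mathcal G,\,|x|=n}e^{-\gamma J_r(x)}\le Ce^{-cn/r}.$$

*Proof.* The events $\{v_{jr}\text{ is $r$-fat}\}$ are independent, and each has probability at least $1/2$. Thus $\mathbb Ee^{-\gamma J_r(v_n)}\le Ce^{-cn/r}$, and (2.1) gives the first bound.

For the second, we may assume $m=\lfloor n/3\rfloor\ge1$. A vertex at level $n$ either descends from $v_m$, or lies in a bush at one of $v_0,\dots,v_{m-1}$. In the latter case it has an ancestor in generation $m$ of that bush, whose descendants survive for $m$ more generations. The mean number of these bushes is $\sigma^2m$. So, by (2.1), the expectation is at most $(1+\sigma^2m\cdot C/m)\,\mathbb Ee^{-\gamma J_r(v_m)}$. ∎

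We next describe the trees on which the heat kernel will be small. For the binary law, the total size $\tau_k$ of $k$ copies of $\mathsf T$ is the hitting time of $-k$ by a simple random walk. In particular $\mathbb P(|\mathsf T|>r^2)\ge c/r$. By (2.1) and Lemma 2.1, we can fix an integer $L_0$ such that, for the binary law,
$$\mathbb P(|B_{L_0r}(\mathsf T)|>r^2)\ge c/r,\qquad \mathbb P(|B_{L_0r}|>r^2)\ge1/2. \tag{2.6}$$

**Definition 2.5.** Given $r$, put $\ell_i=2^{-i/2}r$ and $\epsilon_i=2^{-i/4}$. A binary tree $\Gamma$ has *class 0* if $|B_{L_0r}(\Gamma)|>r^2$. It has *class $i\ge1$* if it contains a path $x_0,\dots,x_k$ from the root such that:

- $\ell_i\le k+1\le(1+\epsilon_i)\ell_i$;
- the $k$ side subtrees at $x_0,\dots,x_{k-1}$ have at most $\ell_i^2$ vertices in total;
- $x_k$ has two children, both roots of trees of class $i-1$.

**Lemma 2.6.** *For the binary law, $\mathbb P(\mathcal G\text{ has class }m)\ge\exp(-C2^m)$ for all $r\ge r_0(m)$.*

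*Proof.* Let $a_i$ and $\hat a_i$ be the probabilities that $\mathsf T$ and $\mathcal G$ have class $i$. A tree of any class has more than $r^2$ vertices, so the path in the definition is unique. Summing over the path gives
$$a_i=\tfrac12\omega_ia_{i-1}^2,\qquad \hat a_i=\omega_i\hat a_{i-1}a_{i-1},\qquad \omega_i=\sum_k\mathbb P(\tau_k\le\ell_i^2),$$
where $k$ ranges over the allowed lengths. For large $r$ and $i\le m$ we have $\omega_i\ge c\epsilon_i\ell_i\ge c2^{-i}r$. So $\alpha_i=\min(ra_i,\hat a_i)$ satisfies $\alpha_i\ge c2^{-i}\alpha_{i-1}^2$, and $\alpha_0\ge c$ by (2.6). Therefore
$$2^{-m}\log\alpha_m\ge\log\alpha_0+\sum_{i\le m}2^{-i}\log(c2^{-i})\ge-C.\qquad∎$$

We now return to a general offspring law and introduce the comparison tree. Let $\mathcal T$ consist of a half-line, its backbone, from which side branches start at rate 2. Each other branch splits in two at rate 1 and dies at rate 1. Place a unit mass at every point of death.

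Mark the vertices of $\mathcal G$ independently with probability $\eta$. The *skeleton* consists of the backbone and all vertices with a marked descendant. The probability $p$ that $\mathsf T$ contains a mark is the unique solution of $1-p=(1-\eta)g(1-p)$. Thus $\eta/p=\psi(p)/(p\,g(1-p))$, which is continuous in $p$ and asymptotic to $\sigma^2p/2$ as $p\to0$. So, for each small $a>0$, we can choose $\eta$ with
$$\eta=ap,\qquad p\sim2a/\sigma^2\quad(a\to0). \tag{2.7}$$

A skeleton vertex has *type 0* if it is marked and has no child in the skeleton. It has *type $j\in\{1,2\}$* if it is unmarked and has $j$ children in the skeleton. Otherwise it is *defective*. Let $S$ be the skeleton up to level $R$, with its backbone and with the types at levels below $R$. We record the order of siblings only when their parent is off the backbone.

Define $S'$ in the same way from the points of $\mathcal T$ at heights $0,a,\dots,Ra$. A point at height $ja$ has type 1 if no event occurs among its descendants before height $(j+1)a$. It has type 0 or 2 if there is exactly one event, respectively a death or a branching. Otherwise it is defective.

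A typed tree is *regular* if it has no defective vertex. Its *tips* are its vertices of type 0 and its vertices at level $R$.

**Lemma 2.7.** *Let $a$ be small enough. (a) If $\mathbf s$ is a regular value of $S'$ with at most $n$ tips, then*
$$\Big|\log\frac{\mathbb P(S=\mathbf s)}{\mathbb P(S'=\mathbf s)}\Big|\le Cn(1+aR)\varrho(1/p).$$
*(b) For $b\ge1$, $\ \mathbb P(S\text{ is not regular},\ \Delta(R,b)^c)\le C(R^2a^3+Ra^2)\,b\varrho(b)$.*

*Proof.* (a) Put $\varrho=\varrho(1/p)\ge ca$ and $\beta_j=\mathbb P(\mathrm{Bin}(\xi,p)=j)$. Then
$$\sum_{j\ge3}j\beta_j\le\mathbb E\min(p\xi,p^3\xi^3)=p^2\varrho,\qquad \sum_{j\ge2}(j-1)\beta_j=\psi(p)=\eta\beta_0.$$
Hence $\beta_2/p=a(1+O(\varrho))$.

Off the backbone, the skeleton is a branching process. Types 0 and 2 have probabilities $\eta\beta_0/p$ and $(1-\eta)\beta_2/p$, both equal to $a(1+O(\varrho))$. A defect has probability $O(a\varrho)$.

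A backbone vertex has $j$ off-backbone children in the skeleton with probability $(j+1)\beta_{j+1}/p$. So type 2 has probability $2a(1+O(\varrho))$, type 0 is impossible, and a defect has probability $O(a\varrho)$.

In both cases type 1 has probability $1-2a+O(a\varrho)$. The same estimates hold for $S'$, with $a$ in place of $\varrho$. Each of the two probabilities in (a) is a product over the vertices of $\mathbf s$. There are at most $2n$ vertices of type 0 or 2, and at most $nR$ of type 1. This gives (a).

(b) A vertex of $\mathcal G$ off the backbone is defective and has at most $b$ children with probability at most $\eta p+p^3\mathbb E[\xi^3;\xi\le b]$. For a backbone vertex the bound is $\eta+p^2\mathbb E[\xi^3;\xi\le b]$. Sum over $B_{R-1}$ and use (2.2). ∎

## 3. Resolvents on weighted trees

A *weighted tree* is a finite rooted tree with edge lengths $l_x>0$ and vertex masses $m_x\ge0$. Here $|x|$ denotes the distance from the root. We also allow any locally finite tree with at least one edge, with the *natural weights* $l_x=1$ and $m_x=\mu_x$. For $\theta>0$ set
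$$\mathcal E(f)=\sum_{x\ne0}\frac{(f(x)-f(\bar x))^2}{l_x},\qquad u(\theta)=\min_{f(0)=1}\Big\{\mathcal E(f)+\theta\sum_xm_xf(x)^2\Big\},\qquad h(\theta)=\frac1{u(\theta)}.$$
The minimiser $f_\theta$ takes values in $[0,1]$. The function $u$ increases with $\theta$, with the masses and with the tree, while $u(\theta)/\theta$ decreases in $\theta$. Massless dead ends do not affect $u$.

If some mass is positive, there is a measure $\nu$ on $[0,\infty)$ with
$$h(\theta)=h(\infty)+\int\frac{\nu(ds)}{s+\theta},\qquad\text{and we put}\qquad q_t=\int e^{-st}\nu(ds). \tag{3.1}$$
For a finite tree this follows by diagonalising the two quadratic forms simultaneously. For natural weights it is the spectral theorem; then $h(\infty)=0$ and $q_t=q_t(0,0)$. If there is no mass we put $q_t=0$. If lengths are multiplied by $\alpha$ and masses by $\beta$, the new kernel at time $\alpha\beta t$ is $q_t/\beta$.

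Write $T_A$ for the hitting time of $A$. For natural weights,
$$f_\theta(x)=E^xe^{-\theta T_0}=\frac{f_\theta(\bar x)}{1+u_x(\theta)},\qquad x\neq 0, \tag{3.2}$$
where $u_x$ is computed in $\Gamma_x$ with the masses inherited from $\Gamma$. See [LP, Chapter 2] for the facts on electrical networks used below.

**Lemma 3.1.** *(a) Suppose two finite weighted trees carry the same atoms of mass $m_i$, placed at $x_i$ and $x_i'$ respectively. If $\big||x_i\wedge x_j|-|x_i'\wedge x_j'|\big|\le d$ for all $i,j$, then $|h-h'|\le d$.*

*(b) If all lengths are 1 and all masses are at least 1, then $h(\theta)\le n+1/(\theta|B_n(\Gamma)|)$.*

*(c) For natural weights and $t,\theta>0$, $\ \theta\big(h(\theta)-3h(1/t)\big)\le q_t\le2h(1/t)/t$.*

*Proof.* Join each $x_i$ to a common sink by a conductance $\theta m_i$. Then $h(\theta)$ is the resistance from the root to the sink. Thomson's principle gives
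$$h(\theta)=\min\Big\{\sum_{i,j}|x_i\wedge x_j|\phi_i\phi_j+\sum_i\frac{\phi_i^2}{\theta m_i}\ :\ \phi_i\ge0,\ \sum_i\phi_i=1\Big\}.$$
This proves (a). For (b), restrict to $B_n(\Gamma)$ and take $\phi$ constant. For (c), $q_s$ is decreasing, so $h(1/t)\ge tq_t/2$ and
$$h(\theta)\le\int_0^tq_s\,ds+q_t/\theta\le3h(1/t)+q_t/\theta.\qquad∎$$

**Lemma 3.2.** *Let $h,h'$ be as in (3.1), and let $0<\delta\le1$. Suppose $h(1/t),h'(1/t)\le H$ and $|h-h'|\le\delta H$ on $[1/t,1/(\delta t)]$. Then $|q_t-q_t'|\le C\delta^{1/5}H/t$, with $C$ absolute.*

*Proof.* By scaling we may take $t=H=1$. Put $F(z)=(h-h')(1+z)/(1+z)$. If $|\arg z|\le5\pi/6$, then $|s+1+z|\ge(s+1)/2$ for all $s\ge0$. So $|F|\le8$ in this sector. The hypotheses give $|F|\le\delta$ on $[0,\infty)$.

The three lines theorem in the variable $\log z$ now gives $|F|\le8\delta^{1/5}$ on the rays $\arg z=\pm2\pi/3$. Finally, by (3.1) and Cauchy's formula,
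$$q_1-q_1'=\frac1{2\pi i}\int e^{1+z}(1+z)F(z)\,dz,$$
where the contour is the union of these two rays. ∎

**Lemma 3.3.** *Let $\Gamma$ have unit lengths, height at most $R$, at most $V$ vertices, and mass 2 at each vertex. Mark the vertices independently with probability $\eta$. Let $u'$ be computed with mass $2/\eta$ at marked vertices and no other mass. Then, at each $\theta>0$ and for $0<y\le2\theta V$,*
$$0\le u-\mathbb Eu'\le\frac{4\theta^2RV}\eta,\qquad \mathbb P(|u'-\mathbb Eu'|\ge y)\le2\exp\Big(-\frac{\eta y^2}{16\theta^2V}\Big).$$

*Proof.* Let $m'$ be the new masses and $Q'$ the new quadratic form. Let $f=f_\theta$ be the minimiser for the original masses. Then $u'\le Q'(f)$ and $\mathbb EQ'(f)=u$.

Put $\Sigma_z=\sum_{x\in\Gamma_z}(m'_x-2)f(x)$. If $\phi(0)=0$, the Euler–Lagrange equation for $f$ gives
$$Q'(f+\phi)\ge Q'(f)+2\theta\sum_{z\ne0}\Sigma_z\big(\phi(z)-\phi(\bar z)\big)+\mathcal E(\phi)\ge Q'(f)-\theta^2\sum_{z\ne0}\Sigma_z^2.$$
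The last sum has mean at most $4RV/\eta$. This proves the first claim.

Changing one mark changes $u'$ by at most $d=2\theta/\eta$. So the Doob martingale of $u'$ has increments bounded by $d$, and total conditional variance at most $v=V\eta d^2$. Freedman's inequality [F] bounds each tail by $\exp(-y^2/(2v+2dy))$, and here $dy\le v$. ∎

## 4. Heat kernel estimates on trees

In this section $\Gamma$ is a deterministic tree with natural weights. We omit $\Gamma$ from the notation of Section 2.

**Lemma 4.1.** *There is $\gamma=\gamma(c_0)>0$ such that the following hold for $\theta\ge r^{-3}$.*

*(a) $f_\theta(x)\le e^{-\gamma J_r(x)}$ for all $x$.*

*(b) Let $B=B_n$ have its own natural weights, and suppose $e^{-\gamma J_r(x)}\le\epsilon<1$ for all $|x|=n$. Then $(1-\epsilon)^2h^B(\theta)\le h(\theta)\le h^B(\theta)$.*

*Proof.* Let $y$ be $r$-fat with $|y|\ge r$, and let $z$ be one of its $r$ ancestors at distance less than $r$. Lemma 3.1(b) gives $1/u_z(\theta)\le(2+1/c_0)r$. By (3.2), $f_\theta$ decreases by a fixed factor across these $r$ vertices. This proves (a).

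For (b), the upper bound is monotonicity. Let $f$ be the minimiser for $B$. By (a), the function $(f-\epsilon)_+/(1-\epsilon)$ vanishes at level $n$. Extend it by zero and use it as a test function for $\Gamma$. ∎

**Lemma 4.2.** *The effective conductance between the root and level $n$ is at most $2M_n/n$. Also, $u(\theta)\le2M_n/n+2\theta|B_n|$.*

*Proof.* Take the function which decreases linearly from 1 to 0 along the paths from the root to the $M_n$ vertices counted by $M_n$, and is constant across all other edges. Its energy is at most $2M_n/n$. It is supported in $B_{n-1}$, and $\mu(B_{n-1})\le2|B_n|$. ∎

Fix $n\ge2$ and $\theta>0$. The *block* of a vertex $v$ is $B_n(\Gamma_v)$. Let $\partial_v$ be the set of descendants of $v$ at distance $n$. Put
$$\mathcal C_v(\theta)=\sum_{y\in\partial_v}E^{\bar y}\big[e^{-\theta T_v};\,T_v<T_{\partial_v}\big].$$
This depends only on the block. Also $\mathcal C_v(0)$ is the conductance between $v$ and $\partial_v$, so it is at least $1/n$ if $\partial_v\ne\emptyset$.

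Call $v$ *slow* if $\mathcal C_v(\theta)\le1/(4n)$, and *fast* otherwise. Examine the root. Whenever an examined vertex $v$ is fast, examine all of $\partial_v$. Let $A$ be the union of the blocks of the examined vertices.

**Lemma 4.3.** *If $\Gamma$ is infinite and $A$ is finite, then $q_{2/\theta}\ge c/|A|$.*

*Proof.* Let $\partial$ be the union of the sets $\partial_v$ over slow examined $v$. The walk from 0 hits $\partial$ almost surely, and stays in $A\setminus\partial$ until then.

Let $G_\theta$ be the resolvent density of the walk killed on $\partial$. Use its symmetry, and the strong Markov property at $T_v$. With sums over slow examined $v$,
$$E^0e^{-\theta T_\partial}=\sum_{y\in\partial}G_\theta(0,\bar y)=\sum_vG_\theta(0,v)\,\mathcal C_v(\theta)\le\frac14\sum_vG_0(0,v)\,\mathcal C_v(0)=\frac14.$$
The last equality is the same identity at $\theta=0$. Hence $P^0(Y_{1/\theta}\in A\setminus\partial)\ge1-e/4$. Since $\mu(A\setminus\partial)\le2|A|$, Cauchy–Schwarz gives $q_{2/\theta}\ge(1-e/4)^2/(2|A|)$. ∎

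**Lemma 4.4.** *If $\Gamma$ has class $m\ge1$ and $r\ge2^m$, then $q_{r^3}\le C2^{-m}r^{-2}$.*

*Proof.* The recursive definition produces $2^{m-i}$ subtrees of class $i$. Let $\Lambda$ be the set of roots of the $2^m$ subtrees of class 0.

Consider a subtree of class $i\ge1$ together with one edge below its root. By the series and parallel laws, the resistance from the lower end of this edge to the points of $\Lambda$ in the subtree lies between
$$\rho_i=2^{-i}+\sum_{j=1}^i2^{j-i}\ell_j\qquad\text{and}\qquad\rho_i+\sum_{j=1}^i2^{j-i}\epsilon_j\ell_j.$$
Here $\ell_i\le\rho_i\le C\ell_i$, and the last sum is at most $C\epsilon_i\ell_i$.

So a current from 0 to $\Lambda$ divides between two sibling subtrees of class $i$ in proportions at most $(1+C\epsilon_i)/2$. For $i=0$ it divides equally. As $\sum\epsilon_i<\infty$, the unit current through each subtree of class $i$ is at most $C2^{i-m}$. In particular,
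$$P^0(Y_{T_\Lambda}=y)\le C2^{-m},\qquad y\in\Lambda. \tag{4.1}$$

Let $q^\Lambda$ and $G^\Lambda$ be the heat kernel and Green function of the walk killed on $\Lambda$. The initial path of a subtree of class $i$, together with its side subtrees, has mass at most $C\ell_i^2$. On this set $G^\Lambda(0,\cdot)\le C2^{i-m}\ell_i$. Therefore
$$\int_0^\infty s\,q_s^\Lambda(0,0)\,ds=\sum_xG^\Lambda(0,x)^2\mu_x\le C\sum_{i=1}^m2^{i-m}\ell_i^4\le C2^{-m}r^4. \tag{4.2}$$

Put $t=r^3$ and $\Psi(x)=\sum_{y\in\Lambda}\int_0^\infty e^{-s/t}q_s(x,y)\,ds$. By the strong Markov property, $\Psi$ attains its maximum at some $y\in\Lambda$. The resolvent equation at $y$ reads
$$1=\Psi(y)u_y(1/t)+\Psi(y)-\Psi(\bar y)\ge\Psi(y)u_y(1/t).$$
By Lemma 3.1(b), $\Psi(0)\le\Psi(y)\le(L_0+1)r$.

Finally, decompose the walk at $T_\Lambda$ and use (4.1) and (4.2):
$$\frac t2q_t\le\int_{t/2}^tq_s\,ds\le\frac2t\int_0^\infty s\,q_s^\Lambda(0,0)\,ds+C2^{-m}\Psi(0)\le C2^{-m}r.\qquad∎$$

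## 5. Random walk on the conditioned critical branching process

From now on, $h$ and $q_t$ refer to $\mathcal G$ unless stated otherwise. We first need rough bounds which hold under every $\mathbb P'$. Put $D_t^*=\bigcap_{n\ge t^{1/3}}D_n$.

**Lemma 5.1.** *Uniformly in $\mathbb P'$ and $t,\lambda\ge1$,*
$$\mathbb P'(h(1/t)\ge\lambda t^{1/3})+\mathbb P'(t^{2/3}q_t\ge\lambda)\le Ce^{-c\lambda^3}, \tag{5.1}$$
$$\mathbb P'\big(D_t^*\cap\{t^{2/3}q_t\le1/\lambda\}\big)\le C\exp(-c\lambda^{1/9}). \tag{5.2}$$

*Proof.* We may assume that $\lambda$ is large. Put $n=\lfloor\lambda t^{1/3}/2\rfloor$. By Lemma 3.1(b), $h(1/t)\ge\lambda t^{1/3}$ implies $|B_n|\le Cn^2/\lambda^3$. So Lemmas 2.2 and 3.1(c) give (5.1).

Now let $y\ge4$ and $n=\lceil y^3t^{1/3}\rceil$. By (5.1) and Lemmas 2.2 and 4.2, on $D_n$ and outside an event of probability $Ce^{-cy}$,
$$h(n^{-3})\ge n/y\ge y^2t^{1/3},\qquad h(1/t)\le yt^{1/3}.$$
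Lemma 3.1(c) then gives $q_t\ge n^{-3}t^{1/3}\ge y^{-9}t^{-2/3}/8$. This proves (5.2). ∎

Let $K\ge K_0$ be an integer, where $K_0$ is a large constant, and put $N=K^{40}$. Keep the part of $\mathcal T$ below height $KN$, with its masses. Let $W_K$ be $N^2$ times its heat kernel (3.1) at time $N^3$. The law of $W_K$ does not involve $\xi$.

For an integer $r\ge N^4$, put
$$R=Kr,\qquad a=N/r,\qquad b=r/N^4,\qquad\varepsilon=N^9\varrho(b),\qquad\chi=2N^2/\eta,\qquad t=\chi r, \tag{5.3}$$
with $\eta$ as in (2.7). Note that $a\le N^{-3}$. As $a\to0$ we have $\chi\sim\sigma^2r^2\sim(\sigma t)^{2/3}$.

Let $B=B_{R-1}$ have its own natural weights, and put
$$X=\chi q_t^B,\qquad\Delta=\Delta(R,b).$$
By (2.4), $\mathbb P(\Delta)\le\varepsilon$. We write $I^\delta$ for the open $\delta$-neighbourhood of $I\subset\mathbb R$.

**Proposition 5.2.** *(a) $\mathbb P(|X-\chi q_t|\ge1/K)\le Ce^{-cK}$.*

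*(b) For every Borel set $I$,*
$$\mathbb P(X\in I,\ \Delta^c)\le e^\varepsilon\,\mathbb P(W_K\in I^{1/K})+C\big(\varrho(b)+e^{-cK}\big).$$

*Proof.* Put $\Theta=[1/t,K^{15}/t]$. Call two resolvents *close* if both are at most $Kr$ at $1/t$, and they differ by at most $CK^{-14}r$ on $\Theta$. By Lemma 3.2, the corresponding values of $\chi q_t$ then differ by at most $CK^{-2}<1/(2K)$.

(a) Let $s=\lceil t^{1/3}\rceil$. By (5.1) and Lemma 2.4, with probability at least $1-Ce^{-cK}$,
$$h(1/t)\le Kr/4,\qquad\max_{|x|=R-1}e^{-\gamma J_s(x)}\le K^{-15}. \tag{5.4}$$
On this event Lemma 4.1(b) shows that $h^B(1/t)\le Kr/2$, and that $h$ and $h^B$ are close.

(b) By Lemma 2.2, on $\Delta^c$ and outside an event of probability $Ce^{-cK}$, we have (5.4) and
$$|B_R|\le V:=K^3r^2,\qquad Z_R\le K^2r. \tag{5.5}$$
We change the masses on $B$ in two steps.

First, let $\tilde h=1/\tilde u$ be computed with mass 2 at each vertex of $B$. The degree measure puts a unit atom at each end of each edge. Moving the atom at the parent to the child changes the resolvent by at most 1, by Lemma 3.1(a). Adding mass 2 at the root changes it by at most $2\theta(Kr)^2\le1$ on $\Theta$. So $|\tilde h-h^B|\le2$ on $\Theta$, and $\tilde u\ge1/(Kr)$ on $[1/t,\infty)$.

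Second, let $h'=1/u'$ be computed with mass $2/\eta$ at the marked vertices of $B$. For $1/t\le\theta\le2K^{15}/t$,
$$\theta^2V/\eta\le CK^{33}N^{-2}r^{-2}.$$
Apply Lemma 3.3 with $y=K^{-16}/r$. It gives $|u'-\tilde u|\le2K^{-16}/r$, except with conditional probability $2e^{-cK}$. Do this on a geometric grid of ratio $1+K^{-15}$ which covers $\Theta$ and has at most $CK^{16}$ points. Interpolate using the monotonicity of $u$ and of $u/\theta$. Outside probability $Ce^{-cK}$, we obtain $|u'/\tilde u-1|\le CK^{-15}$ on $\Theta$. Hence $h'$ and $h^B$ are close, and $h'(1/t)\le Kr-1$.

Give a regular typed tree $\mathbf s$ unit lengths, and mass $2/\eta$ at its vertices of type 0. Let $h_{\mathbf s}$ be its resolvent, and let $X(\mathbf s)$ be its value of $\chi q_t$. Let $\mathcal S$ be the set of regular $\mathbf s$ with at most $N^3$ tips and with $h_{\mathbf s}(1/t)\le Kr-1$. If $S$ is regular, then $h_S=h'$.

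Given $B_R$ satisfying (5.5), the number of tips of $S$ is at most 1 plus two binomial variables, each of mean at most $CK^3N^2$. So it exceeds $N^3$ with probability at most $e^{-K}$. By Lemma 2.7(b), $\mathbb P(S\text{ is not regular},\ \Delta^c)\le C\varrho(b)$. We have shown that
$$\mathbb P(X\in I,\ \Delta^c)\le\mathbb P\big(S\in\mathcal S,\ X(S)\in I^{1/(2K)}\big)+C\big(\varrho(b)+e^{-cK}\big). \tag{5.6}$$

By (2.2), $\varrho(1/p)\le CN^3\varrho(b)$. So Lemma 2.7(a) gives
$$\mathbb P(S=\mathbf s)\le e^\varepsilon\,\mathbb P(S'=\mathbf s),\qquad\mathbf s\in\mathcal S.$$

Finally, take the part of $\mathcal T$ below height $KN=aR$. Multiply its lengths by $1/a$ and its masses by $2/\eta$. By scaling, its value of $\chi q_t$ is $W_K$. If $S'=\mathbf s\in\mathcal S$, then Lemma 3.1(a) shows that its resolvent is within 1 of $h_{\mathbf s}$. Thus $|W_K-X(\mathbf s)|<1/(2K)$. Inserting these two facts in (5.6) proves (b). ∎

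*Proof of Theorem 1.3: convergence.* Write $X_1\approx_{\delta,\alpha}X_2$ if $\mathbb P(X_1\in I)\le\mathbb P(X_2\in I^\delta)+\alpha$ for all Borel sets $I$. Applying this to the complement of $I^\delta$ shows that the relation is symmetric. Proposition 5.2(b) and the bound $\mathbb P(\Delta)\le\varepsilon$ give
$$X\approx_{1/K,\;C(\varepsilon+e^{-cK})}W_K. \tag{5.7}$$

By (5.1), the variables $(\sigma\tau)^{2/3}q_\tau$, $\tau\ge1$, are tight. Let $W$ be a subsequential limit in law as $\tau\to\infty$. Fix $K$ and take $r=\lfloor(\tau/\sigma^2)^{1/3}\rfloor$. Then $\varepsilon\to0$ and $t\sim\tau$. By (3.1), $|dq_s/ds|\le2q_{s/2}/s$. Hence $(\sigma\tau)^{2/3}q_\tau-\chi q_t\to0$ in probability.

Proposition 5.2(a) and (5.7) now give
$$W\approx_{3/K,\;Ce^{-cK}}W_K. \tag{5.8}$$
So $W_K\to W$ in law. The law of $W$ therefore depends neither on the subsequence nor on the offspring law. ∎

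*Proof of Theorem 1.3: the bounds (1.2).* We may now use the binary law.

*Upper tail.* The upper bound follows from (5.1). For the lower bound, let $L$ be a large constant and put $n=\lceil\lambda(Lt)^{1/3}\rceil$. Consider the event that the bushes at $v_0,\dots,v_{n-1}$ have at most $Lt/n$ vertices in total. Its probability is $\mathbb P(\tau_n\le Lt/n)$. As $t\to\infty$, this tends to the probability that a standard Gaussian exceeds $\lambda^{3/2}$ in absolute value. So it is at least $e^{-C_1\lambda^3}$ for large $t$, with $C_1$ independent of $L$.

On this event, for large $t$, the test function $1-|x\wedge v_n|/n$ gives $h(1/(Lt))\ge n/4$. By (5.1),
$$\mathbb P(3h(1/t)\ge n/8)\le Ce^{-cL\lambda^3}\le\tfrac12e^{-C_1\lambda^3}$$
if $L$ is large. So Lemma 3.1(c) gives $q_t\ge\lambda(Lt)^{-2/3}/8$ with probability at least $\frac12e^{-C_1\lambda^3}$. Let $t\to\infty$.

*Lower tail.* Lemmas 2.6 and 4.4 give $\mathbb P(W\le C2^{-m})\ge\exp(-C2^m)$ for every $m$. This is the lower bound.

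For the upper bound we apply Lemma 4.3 with $\theta=r^{-3}$ and $n=2m$, where $m=Lr$ and $L$ is a large integer. In $\mathsf T$, apply the strong Markov property at level $m$ and use Lemmas 4.1(a) and 4.2:
$$\mathcal C_0(\theta)\le\sum_{|x|=m}e^{-\gamma J_r(x)}\,\frac{2M_m(\mathsf T_x)}m.$$
By (2.1), $\mathbb EM_m(\mathsf T)\le C/m$. So Lemma 2.4 gives $\mathbb E\,\mathcal C_0(\theta)\le Ce^{-cL}/n^2$. The event $F$ that the root of $\mathsf T$ is fast therefore satisfies
$$\mathbb P(F)\le\delta/n,\qquad\delta=Ce^{-cL}.$$

Put $U=U_n(\mathsf T)$ and $\alpha=s_0/3$, with $s_0$ from (2.5). Cauchy–Schwarz, (2.5) and the inequality $(e^x-1)^2\le e^{2x}-1$ give, for $\delta\le1$,
$$\mathbb E[e^{\alpha U};F]+\mathbb E[Ue^{\alpha U};F]\le\mathbb P(F)+C\,\mathbb P(F)^{1/2}\big(\mathbb E[e^{3\alpha U}-1]\big)^{1/2}\le C\sqrt\delta/n.$$
Also, (2.5) gives $\mathbb E[Ue^{\alpha U}]\le C/n$.

Let $\Sigma_j$ be the sum of the sizes of the blocks examined in the first $j$ rounds. For $0<s\le\alpha$, let $\Phi_j$ and $\hat\Phi_j$ be the values of $\mathbb Ee^{s\Sigma_j/n^2}$ for $\mathsf T$ and $\mathcal G$. Both equal 1 at $j=0$. If $\Phi_j\le e^{\alpha/n}$, the branching property gives
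$$\Phi_{j+1}\le\mathbb Ee^{sU}+\mathbb E[e^{\alpha U};F]\le1+C(s+\sqrt\delta)/n\le e^{\alpha/n},$$
provided $s$ and $\delta$ are small. So $\Phi_j\le e^{\alpha/n}$ for all $j$.

By (2.1), the first block of $\mathcal G$ has the law of the first block of $\mathsf T$, biased by $Z_n(\mathsf T)\le nU$. Hence, for small $\delta$,
$$\hat\Phi_{j+1}\le n\,\mathbb E[Ue^{\alpha U}]+n\,\mathbb E[Ue^{\alpha U};F]\,\hat\Phi_j\le C+\tfrac12\hat\Phi_j.$$
Fix such $s$ and $L$. Then $\mathbb Ee^{s|A|/n^2}\le C$ for $\mathcal G$, uniformly in $r$. Lemma 4.3 gives
$$\mathbb P(r^2q_{2r^3}<1/\lambda)\le Ce^{-c\lambda}.$$
Letting $r\to\infty$ completes the proof of (1.2). ∎

We now *define* $\kappa_\pm$ by (1.3). By (1.2), both lie in $(0,\infty)$. The following proof therefore also completes that of Theorem 1.3.

*Proof of Theorem 1.2(a).* We first take $x=y=0$. Put $K_k=\lceil(\log k)^2\rceil$. Given a sequence $r_k$, a subscript $k$ refers to the quantities of (5.3) and Proposition 5.2 for the pair $(r_k,K_k)$. For both sequences used below,
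$$\log\log t_k\sim\log k,\qquad\chi_k\sim(\sigma t_k)^{2/3},\qquad\sum_k\big(\varrho(b_k)+e^{-cK_k}\big)<\infty,$$
where the last claim uses (2.3). We consider only large $k$.

*Step 1: bounds for all large times.* Fix $\rho>1$, $0<\alpha_-<\kappa_-$ and $\alpha_+>\kappa_+$. Put $r_k=\lfloor\rho^k\rfloor$ and
$$I_k=(-\infty,\alpha_-/\log k]\cup[\alpha_+(\log k)^{1/3},\infty),\qquad F_k=\{\chi_kq_{t_k}\in I_k\}.$$
Since $1/K_k=o(1/\log k)$, definition (1.3) gives
$$\sum_k\mathbb P\big(W\in I_k^{5/K_k}\big)<\infty.$$

Let $H_k=D_{t_k}^*\cap\{|B_{R_k}|\le K_kR_k^2\}$. Almost surely $D_n$ holds for all large $n$. So, by Lemma 2.2 and Borel–Cantelli, almost surely $H_k$ holds for all large $k$. By Lemma 5.1, uniformly in $\mathbb P'$,
$$\mathbb P'(F_k\cap H_k)\le C\exp\big(-c(\log k)^{1/9}\big)\le N_k^{-9}. \tag{5.9}$$

If $\varepsilon_k>1$, then (5.9) gives $\mathbb P(F_k\cap H_k)\le\varrho(b_k)$.

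If $\varepsilon_k\le1$, Proposition 5.2 and (5.8) give
$$\mathbb P(F_k\cap\Delta_k^c)\le3\,\mathbb P\big(W\in I_k^{5/K_k}\big)+C\big(\varrho(b_k)+e^{-cK_k}\big).$$
On $H_k\cap\Delta_k$, a vertex with more than $b_k$ children occurs among the $v_i$ with $i\le R_k$, or among the $w_j$ with $j\le K_kR_k^2$. Take a union bound over these vertices, and condition on the number of children of the vertex concerned. By (5.9) and (2.2),
$$\mathbb P(F_k\cap H_k\cap\Delta_k)\le\big[(R_k+1)\,\mathbb P(\hat\xi>b_k)+K_kR_k^2\,\mathbb P(\xi>b_k)\big]N_k^{-9}\le C\varrho(b_k).$$

Thus $\sum_k\mathbb P(F_k\cap H_k)<\infty$, and almost surely only finitely many $F_k$ occur. Now $q_t$ decreases and $t_{k+1}/t_k\to\rho^3$. Letting $\rho\downarrow1$ and $\alpha_\pm\to\kappa_\pm$, we find that the limsup in (1.1) is at most $\kappa_+$ and the liminf is at least $\kappa_-$.

*Step 2: the bounds are attained.* Put $r_k=(k!)^{10}$. Take either
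$$I_k=(-\infty,\alpha/\log k]\ \text{ with }\alpha>\kappa_-,\qquad\text{or}\qquad I_k=[\alpha(\log k)^{1/3},\infty)\ \text{ with }0<\alpha<\kappa_+.$$
For some $\delta>0$, we have $\mathbb P(W\in I_n)\ge n^{-1+\delta}$ for infinitely many $n$. Indeed, otherwise $\alpha/W$, respectively $(W/\alpha)^3$, would have finite exponential moments of every order less than 1, contrary to (1.3). Since the sets $I_k$ decrease,
$$\sum_{k\le n}\mathbb P(W\in I_k)\ge n^\delta/2\quad\text{for infinitely many }n. \tag{5.10}$$

Let $n_k=\sum_{j<k}R_j\le r_k/k^9$, and let $\mathcal G^k=\mathcal G_{v_{n_k}}$. This tree has the law of $\mathcal G$. In this step we compute $X_k$ in $\mathcal G^k$. The variables $X_k$ then depend on disjoint stretches of the backbone and their bushes, so they are independent. By (5.7) and (5.8),
$$\mathbb P\big(X_k\in I_k^{4/K_k}\big)\ge\mathbb P(W\in I_k)-C\big(\varepsilon_k+e^{-cK_k}\big).$$
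We have $\sum_{k\le n}\varepsilon_k\le CN_n^9$, which is bounded by a power of $\log n$. So (5.10) and the second Borel–Cantelli lemma show that almost surely $X_k\in I_k^{4/K_k}$ infinitely often.

Let $h^k=1/u^k$ and $q^k$ refer to $\mathcal G^k$ with its own natural weights. By Proposition 5.2(a) and (5.1), almost surely, for all large $k$,
$$|X_k-\chi_kq^k_{t_k}|<1/K_k,\qquad h^k(1/t_k)\le K_kr_k/2.$$

It remains to compare $\mathcal G^k$ with $\mathcal G$. Let $m_k=|\mathcal G\setminus\mathcal G^k|$ and $y_k=\lceil r_k/k^7\rceil$. By (2.1), some bush at $v_0,\dots,v_{n_k-1}$ has height at least $y_k$ with probability at most $C/k^2$. If there is none, then $m_k\le|B_{2y_k}|$. By Markov's inequality and Borel–Cantelli, almost surely $m_k\le k^2y_k^2\le4r_k^2/k^{12}$ for all large $k$.

Removing the extra masses gives $h\le h^k+n_k$. Extending the minimiser for $\mathcal G^k$ by the constant 1 gives $u\le u^k+2\theta m_k$. Hence
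$$|h-h^k|\le n_k+2\theta m_k(h^k)^2\le CK_k^{17}r_k/k^9\qquad\text{on }[1/t_k,K_k^{15}/t_k].$$
So $h$ and $h^k$ are close in the sense of the proof of Proposition 5.2, and $\chi_k|q_{t_k}-q^k_{t_k}|<1/K_k$. Thus $\chi_kq_{t_k}\in I_k^{6/K_k}$ infinitely often. Letting $\alpha\to\kappa_\pm$ proves (1.1) for $x=y=0$.

*Step 3: general vertices.* By the spectral theorem, $\mathcal E(q_t(x,\cdot))\le q_t(x,x)/t$. As in [BK, Lemma 4.3], it follows that
$$|q_t(x,y)-q_t(x,0)|^2\le|y|\,q_t(x,x)/t.$$
Also $q_t\ge q_{t+2}\ge P^0(Y_1=x)^2\,q_t(x,x)$. Using the first inequality twice, together with symmetry, we obtain
$$|q_t(x,y)-q_t|=O\big((q_t/t)^{1/2}\big)=O\big(t^{-5/6+o(1)}\big).$$
This error does not affect (1.1). ∎

*Proof of Theorem 1.2(b).* Fix $\delta>0$. Put $t_k=2^k$, $\lambda_k=\delta^3\log k$ and $n_k=\lceil(t_k\lambda_k)^{1/3}\rceil$. Apply Lemma 2.1(b) with $A=2/\delta^3$. Almost surely, for all large $k$,
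$$|B_{n_k}|\ge n_k^2/\lambda_k\ge t_k/n_k.$$
Lemma 3.1(b) and (c) then give $q_{t_k}\le4n_k/t_k$. By monotonicity, $\limsup t^{2/3}(\log\log t)^{-1/3}q_t\le C\delta$ with $C$ absolute. Let $\delta\to0$. ∎

**Remark.** Let $\tilde q_n$ be the heat kernel at the root for the discrete time walk. Since $\mathcal G$ is bipartite, $\nu$ is symmetric about 1, and $\tilde q_{2n}=2\int(1-s)_+^{2n}\,\nu(ds)$. Since $0\le e^{-ms}-(1-s)_+^m\le1/m$, we get $|\tilde q_{2n}-2q_{2n}|\le1/n$. So (1.1) holds for $\tilde q$ along even times, with constants $2\kappa_\pm$.
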